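\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\def\Mod{\mathrm{Mod}}
\def\PU{\mathrm{PU}}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\O{\mathcal O}
\def\M{\mathrm M}
\def\PM{\mathrm{PM}}
\def\Qst{Q_{\mathrm{st}}}
\def\co{\colon\thinspace}

\begin{document}

\title{\textbf{Simple loops of finite order: \\ hyperbolic quotients in genus two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A subgroup of a word hyperbolic group is finite if each of its elements has finite order. When the subgroup is the image of a surface group, one may ask whether it is enough to test the simple loops.

Let $S$ be a closed oriented surface of genus at least two. An element of $\pi_1(S)$ is \textbf{simple} if it is freely homotopic to a simple closed curve. We call a homomorphism $\rho \co \pi_1(S) \to G$ \textbf{totally elliptic} if it takes every simple element to an element of finite order. The torsion in a hyperbolic group has bounded order, and so a totally elliptic homomorphism to such a group factors through one of the groups
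\[
B(S,N) = \pi_1(S) \big/ \langle\!\langle\, \gamma^N \mid \gamma \mbox{ simple} \,\rangle\!\rangle .
\]
T. Koberda and R. Santharoubane used quantum representations to show that $B(S,N)$ can be infinite \cite{KS}.

Totally elliptic homomorphisms to hyperbolic groups are the subject of \cite{TE}. For the punctured torus, examples with infinite image are found there using a theorem of F. Dahmani, M. Hagen, and A. Sisto \cite{DHS}: the quotient of the mapping class group of the twice punctured torus by suitable powers of Dehn twists is hyperbolic. One restricts the quotient map to the point pushing subgroup. It is noted in \cite{TE} that the work of J. Behrstock, Hagen, A. Martin, and Sisto \cite{BHMS} would extend this construction if sufficiently many hyperbolic groups were residually finite. It is now known that not all of them are \cite{OAI}. For suitable large $N$, the group $B(S,N)$ is acylindrically hyperbolic but not hyperbolic, and the following is asked in Section 9 of \cite{TE}, where a reference for these facts may be found.

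\begin{question}\label{q}
Does $B(S,N)$ have a non-elementary hyperbolic quotient?
\end{question}

We answer this question in genus two, with explicit exponents.

\begin{theorem}\label{main}
Let $S$ be a closed surface of genus two. If $N$ is a multiple of $5$, or is even and at least $8$, then $B(S,N)$ surjects onto a non-elementary hyperbolic group.
\end{theorem}

\begin{remark}
We do not settle Question \ref{q} in genus three or more, nor in genus two for the remaining exponents. Filling in punctures shows that Theorem \ref{main} also holds for punctured surfaces of genus two.
\end{remark}

Say that a group is a \textbf{negatively curved orbifold group} if it acts faithfully, properly, and cocompactly by isometries on a complete simply connected Riemannian manifold of dimension at least two and negative sectional curvature. Such a group is non-elementary hyperbolic. By a theorem of A. Yu. Olshanskii, Theorem \ref{main} is a consequence of the following geometric statement.

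\begin{theorem}\label{geometric}
Let $S$ be a closed surface of genus two, and let $N$ be $5$ or an even number at least $8$. There is a negatively curved orbifold group $G$ and a homomorphism $\rho \co \pi_1(S) \to G$ whose image is an infinite normal subgroup, such that $\rho(\gamma)^N = 1$ for every simple $\gamma$.

The conjugacy class of $\rho$ has finite orbit under the mapping class group $\Mod(S)$. When $N=5$, this class is fixed by $\Mod(S)$, and $G$ is a cocompact lattice in $\PU(4,1)$.
\end{theorem}

The surface $S$ is the double cover of a sphere branched over six points, and so $\pi_1(S)$ has index two in a group generated by six involutions. We add a seventh point to the sphere, and look for a quotient of the resulting mapping class group in which pushing the seventh point around a branch point has order two. One of the lattices of G. D. Mostow \cite{Mostow} is such a quotient, and this gives $N=5$ [Section \ref{fivesect}]. If we first forget a branch point, one of the lattices of P. Deligne and Mostow \cite{DM} is another, and this gives $N=8$.

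In the second lattice, the mirrors along which two branch points collide have order four, and they cross only at right angles [Lemma \ref{orth}]. We obtain the other even exponents by replacing four with an arbitrary larger integer. Write $\B^n$ for complex hyperbolic space.

\begin{theorem}[Raising the order]\label{raise}
Let $\Gamma$ be a cocompact lattice in $\PU(n,1)$. Let $\A$ be a locally finite $\Gamma$--invariant family of complex hyperplanes in $\B^n$, any two of which are disjoint or orthogonal, and suppose that the pointwise stabilizer in $\Gamma$ of each has order $d$.

For every integer $k \geq d$, the space $\B^n/\Gamma$ carries a Riemannian orbifold structure of negative sectional curvature with the following properties. Off the image of $\A$, it agrees with $\B^n/\Gamma$ as a smooth orbifold. At a generic point of that image, its local group is generated by a rotation of order $k$.
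\end{theorem}

When $d$ divides $k$, the new orbifold is locally a branched cover of $\B^n$. Negative curvature on branched covers goes back to Mostow and Y.-T. Siu \cite{MS} and to M. Gromov and W. Thurston \cite{GT}; see also \cite{Zheng} and, for orthogonal arrangements, \cite{ACT}. We borrow the idea of rounding off a cone from \cite{GT}. As we need crossing hyperplanes and arbitrary $k$, we do the rounding in the ambient Hermitian vector space, where the crossings are products [Section \ref{raisesect}].

\begin{remark}
Restricting a representation of a mapping class group to the point pushing subgroup is the method of \cite{KS} and \cite{TE}. W. Chen, A. Lubotzky, and P. H. Tiep restrict the Burau representation to a free group of rank two in the same way \cite{CLT}. Forgetting branch points is a familiar device in genus two, see \cite{Korkmaz}. Hyperbolic quotients of the mapping class group of the closed surface of genus two, with no marked point, are constructed unconditionally in \cite{BHMS}. Those methods may also reach the marked surface for sufficiently divisible $N$. We do not use them.
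\end{remark}

\section{Background}

\subsection{Hyperbolic groups and orbifolds}

\begin{theorem}[Olshanskii \cite{Olshanskii}]\label{ol}
Let $K$ be a non-elementary subgroup of a hyperbolic group $G$. There is a unique maximal finite subgroup $E(K)$ of $G$ normalized by $K$. If $E(K)$ is trivial, then there is a homomorphism from $G$ onto a non-elementary hyperbolic group whose restriction to $K$ is surjective.
\end{theorem}

\begin{lemma}\label{normal}
Let $K$ be a nontrivial normal subgroup of a negatively curved orbifold group $G$. Then $K$ is infinite, and it surjects onto a non-elementary hyperbolic group.
\end{lemma}
\begin{proof}
Let $X$ be the manifold on which $G$ acts. The fixed set of a finite normal subgroup of $G$ is a nonempty complete totally geodesic submanifold. It is $G$--invariant, hence coarsely dense, hence all of $X$. So $G$ has no nontrivial finite normal subgroup.

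It follows that $K$ is infinite and, being normal, non-elementary. By uniqueness, $E(K)$ is normal in $G$, and so it is trivial. Theorem \ref{ol} now applies.
\end{proof}

As $B(S,N')$ surjects onto $B(S,N)$ when $N$ divides $N'$, Lemma \ref{normal} shows that Theorem \ref{geometric} implies Theorem \ref{main}.

We also need the following, which is Corollary III.$\mathcal G$.2.16 of \cite{BH}.

\begin{theorem}[Gromov]\label{develop}
A complete Riemannian orbifold of nonpositive sectional curvature is the quotient of a complete simply connected Riemannian manifold by a discrete group of isometries.
\end{theorem}

\subsection{Point pushing}\label{pushsect}

A reference for this subsection and the next is \cite{FM}.

Let $P$ be a finite set of at least three points in the sphere $S^2$, and let $*$ be another point. Let $\M(P)$ be the group of isotopy classes of orientation preserving homeomorphisms of $S^2$ that preserve $P$ and fix $*$. Let $\PM(P)$ be the subgroup fixing each point of $P$. Point pushing identifies $\pi_1(S^2-P,*)$ with a subgroup of $\PM(P)$, in such a way that
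\[
f \gamma f^{-1} = f_*(\gamma) \quad \mbox{for all } f \in \M(P).
\]
If $\delta$ is an embedded loop based at $*$, and $a$ and $b$ are the boundary curves of an annular neighborhood of $\delta$, then
\begin{equation}\label{push}
\delta = (T_a T_b^{-1})^{\pm 1},
\end{equation}
where $T_a$ and $T_b$ are the Dehn twists about $a$ and $b$.

An embedded loop based at $*$ is a \textbf{$j$--loop} if one of the disks it bounds contains exactly $j$ points of $P$. By (\ref{push}), a $1$--loop is a left or right Dehn twist about a curve surrounding $*$ and one point of $P$.

A $2$--loop $\delta$ is a product $xx'$ of two $1$--loops running in its disk. One of the two half twists supported in that disk, call it $\sigma$, satisfies
\begin{equation}\label{half}
\sigma x \sigma^{-1} = x' \quad \mbox{and} \quad \sigma \delta \sigma^{-1} = \delta.
\end{equation}
Let $t=\sigma^2$ or $\sigma^{-2}$ be the Dehn twist about the curve just inside the disk, and let $z$ be the twist about the curve just outside. The latter curve surrounds $*$ and the two points of $P$, and the pure braid group of these three points is generated by $x$, $x'$, and the central element $z$. By (\ref{push}), $t = z\delta^{\pm 1}$.

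\begin{lemma}\label{dihedral}
In any quotient of $\langle x,x',z \rangle$ in which $x^2 = x'^2 = 1$, the conjugates of $t$ are the commuting elements $z\delta$ and $z\delta^{-1}$. If also $t^k = 1$, then $\delta^{2k} = 1$.
\end{lemma}
\begin{proof}
Both $x$ and $x'$ conjugate $\delta = xx'$ to its inverse, which gives the first statement. If $t^k=1$, then $z^k\delta^k = 1 = z^k\delta^{-k}$.
\end{proof}

\subsection{Genus two}\label{twosect}

From now on, $S$ has genus two and $S \to S^2$ is the double cover branched over $P = \{1,\ldots,6\}$. Let $\O$ be the quotient of $\pi_1(S^2-P,*)$ by the squares of all $1$--loops. This is the orbifold fundamental group of the sphere with cone points of order two at $P$. We identify $\pi_1(S)$ with the kernel of the map $\O \to \Z/2$ that is nontrivial on every $1$--loop. The group $\M(P)$ acts on $\O$ and preserves $\pi_1(S)$.

The group $\Mod(S)$ is generated by the twists about a chain of five curves, and these twists are lifts of half twists \cite{BirmanHilden}. So every element of $\Mod(S)$ is represented by a lift of some $f \in \M(P)$. It acts on $\pi_1(S)$ as $f_*$ does, up to conjugation in $\O$.

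\begin{lemma}\label{types}
Every nontrivial simple element of $\pi_1(S)$ is conjugate in $\O$ to a $2$--loop or to the square of a $3$--loop.
\end{lemma}
\begin{proof}
A $2$--loop lifts to a nonseparating simple closed curve. The preimage of a $3$--loop is an essential separating simple closed curve, which covers it twice. Every essential simple closed curve is the image of one of these two under $\Mod(S)$, and $\M(P)$ carries $j$--loops to $j$--loops.
\end{proof}

\subsection{Two lattices}\label{latticesect}

Assign weights $\mu_a \in (0,1)$ to $m$ labeled points, so that the total weight is $2$ and no subset has weight $1$. Let $Q$ be the space of configurations of these points in $\C\mathbb P^1$, pairwise distinct, up to M\"obius transformations. Its fundamental group is the pure mapping class group of the sphere with $m$ marked points.

Allowing a set of points to coincide whenever its weight is less than $1$ yields a compact complex manifold $\Qst \supset Q$. When $\mu_a+\mu_b<1$, the locus $D_{ab}$ where $a$ and $b$ coincide is a smooth divisor. The meridians of $D_{ab}$ are the Dehn twists about curves surrounding $a$ and $b$. Set
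\[
d_{ab} = (1-\mu_a-\mu_b)^{-1}.
\]

\begin{theorem}[Deligne--Mostow \cite{DM}]\label{dm}
If every $d_{ab}$ is an integer, then there is a cocompact lattice $\Gamma$ in $\PU(m-3,1)$ and an identification $\B^{m-3}/\Gamma = \Qst$. The group $\Gamma$ acts freely on the preimage of $Q$. The preimage of $D_{ab}$ is a union of complex hyperplanes, and the pointwise stabilizer of each is generated by a complex reflection of order $d_{ab}$, the image of a meridian under $\pi_1(Q) \to \Gamma$.
\end{theorem}

\begin{theorem}[Mostow \cite{Mostow}]\label{mostow}
Let $I$ be a set of points of equal weight. Suppose that $2d_{ab}$ is an integer when $a$ and $b$ both lie in $I$, and that every other $d_{ab}$ is an integer. Then the group of mapping classes that permute $I$ and fix the other points surjects onto a cocompact lattice in $\PU(m-3,1)$. A half twist exchanging $a,b \in I$ maps to a complex reflection of order $2d_{ab}$, and a meridian of any other $D_{ab}$ maps to a complex reflection of order $d_{ab}$.
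\end{theorem}

See \cite{Thurston} for a geometric account of both. We use the weights
\[
\tfrac{1}{10}(3,3,3,3,3,3,2) \quad \mbox{and} \quad \tfrac18 (3,3,3,3,3,1),
\]
where the last point is $*$. In each case the total is $2$ and no subset has weight $1$. For points $i$ and $j$ other than $*$, we have $d_{i*} = 2$ in both cases, while $d_{ij} = 5/2$ in the first and $d_{ij} = 4$ in the second.

\section{Fifth powers}\label{fivesect}

\begin{proof}[Proof of Theorem \ref{geometric} when $N=5$]
Apply Theorem \ref{mostow} to the first system of weights, with $I = P$. We obtain a surjection from $\M(P)$ to a cocompact lattice $G$ in $\PU(4,1)$ under which half twists have order five and $1$--loops have order two. Its restriction to $\pi_1(S^2-P,*)$ factors through $\O$, and we let $\rho$ be the further restriction to $\pi_1(S)$.

The image of $\O$ is a nontrivial normal subgroup of $G$, and so it is infinite by Lemma \ref{normal}. The image of $\rho$ has index at most two in it, and is normal in $G$ as $\M(P)$ preserves $\pi_1(S)$. The action of $\M(P)$ and conjugation in $\O$ both become conjugation in $G$. So $\Mod(S)$ fixes the conjugacy class of $\rho$.

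It remains to treat the two kinds of loop in Lemma \ref{types}. We compute in $G$.

Let $\delta = xx'$ be a $2$--loop. By (\ref{half}) and the relation $x^2=1$,
\[
x \sigma x^{-1} = x(\sigma x \sigma^{-1})\sigma = \delta\sigma.
\]
So $(\delta\sigma)^5=1$. Since $\delta$ commutes with $\sigma$, we have $\delta^5 = 1$.

Let $\delta$ be a $3$--loop. Each of the curves $a$ and $b$ in (\ref{push}) bounds a disk that contains three points of $P$ and misses $*$. So each of $T_a$ and $T_b$ is the image of the central element $\Delta = (\sigma_1\sigma_2)^3$ under a homomorphism to $G$ from
\[
F = \langle\, \sigma_1, \sigma_2 \mid \sigma_1\sigma_2\sigma_1 = \sigma_2\sigma_1\sigma_2,\ \sigma_1^5 = 1 \,\rangle .
\]
The abelianization of $F$ is $\Z/5$, and so $\Delta^5$ lies in $\langle \Delta \rangle \cap [F,F]$. This intersection is a quotient of the Schur multiplier of $F/\langle \Delta \rangle$. The latter group is the $(2,3,5)$ triangle group $A_5$, whose multiplier has order two. So $\Delta^{10} = 1$. As $T_a$ and $T_b$ commute, we conclude that $(\delta^2)^5 = 1$.
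\end{proof}

\section{Raising the order of a mirror}\label{raisesect}

In this section we prove Theorem \ref{raise}. Equip $\C^{n,1}$ with its Hermitian form $\langle \cdot\, , \cdot \rangle$ of signature $(n,1)$, so that $\B^n$ is the space of negative lines. For $H$ in $\A$, choose a unit normal vector $e_H$ and let $\ell_H(z) = \langle z, e_H \rangle$. Let
\[
U = \{\, z \in \C^{n,1} \mid -2 < \langle z,z \rangle < -1/2 \,\}.
\]

Say that $H$ is \textbf{near} a vector $z \in U$ if $|\ell_H(z)| \leq \epsilon$. The distance from $H$ to the point $[z]$ of $\B^n$ is then at most a constant multiple of $\epsilon$. By cocompactness and local finiteness, we may choose $\epsilon>0$ so that any two hyperplanes near the same vector intersect, and are therefore orthogonal. In particular, at most $n$ hyperplanes are near any vector. We set $c = d/k \leq 1$ and also require that
\begin{equation}\label{small}
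10\, n\epsilon^2 < c.
\end{equation}

\subsection{A rounded cone}

Let $u \co [0,\infty) \to [c,1]$ be smooth and nondecreasing, equal to $c$ near $0$ and to $1$ on $[\epsilon,\infty)$. In polar coordinates $(s,\varphi)$ on $\C$, define
\[
g_u = \frac{ds^2}{u(s)^2} + s^2 d\varphi^2
\quad \mbox{and} \quad
h(s) = s^2 - \int_s^\infty 2\tau \left( \frac{1}{u(\tau)} - 1 \right) d\tau .
\]
Write $\Sigma$ for $(\C,g_u)$. Where $s \geq \epsilon$, the metric $g_u$ is the Euclidean metric $g_0$ and $h = s^2$. Where $s \leq \epsilon$, we have
\begin{equation}\label{hbounds}
|h - s^2| \leq \epsilon^2/c \quad \mbox{and} \quad s\, h'(s) = 2s^2/u(s) \leq 2\epsilon^2/c.
\end{equation}

If $r$ is the distance from the origin, then $g_u = dr^2 + s^2 d\varphi^2$, with $ds/dr = u$ and $dh/dr = 2s$. It follows that:
\begin{itemize}
\item The curvature of $\Sigma$ is $-uu'/s \leq 0$.
\item The Hessian of $h/2$ is $u\, g_u$.
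\item The fields $\frac12 \nabla h = s\,\partial_r$ and $\partial_\varphi$ are orthogonal, and both have length $s$.
\end{itemize}

Near the origin, $g_u = dr^2 + c^2r^2d\varphi^2$ and $h = h(0) + cr^2$. So $\Sigma$ has a cone point of angle $2\pi c$. Let $\widetilde\Sigma$ be the surface given by the same formulas with $\varphi$ taken modulo $2\pi/c$. Then $\widetilde \Sigma$ is smooth, as are $h$ and $\partial_\varphi$ on it, and the three statements above hold there. Adding $2\pi/d$ to $\varphi$ is a rotation of order $d$ on $\Sigma$ and of order $k$ on $\widetilde\Sigma$, and
\begin{equation}\label{samequotient}
\Sigma/(\Z/d) = \widetilde\Sigma/(\Z/k).
\end{equation}

\subsection{The metric}

On $U$, define
\[
g = \mathrm{Re}\, \langle \cdot\, , \cdot \rangle + \sum_{H \in \A} \ell_H^*(g_u - g_0)
\]
and
\[
q(z) = \langle z,z \rangle + \sum_{H \in \A} \big( h(|\ell_H(z)|) - |\ell_H(z)|^2 \big).
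\]
The sums are locally finite, and $g$ is smooth off the kernels of the $\ell_H$. Since $g_u$ and $h$ are rotationally symmetric, $g$ and $q$ do not depend on the choice of the $e_H$. So they are invariant under the preimage of $\Gamma$ in $\mathrm U(n,1)$, which contains the circle $S^1$ of unit scalars.

Let $H_1,\ldots,H_m$ be the hyperplanes near a given vector. Their normals are orthonormal. Write $z = (z_1,\ldots,z_m,z')$, where $z_j = \ell_{H_j}(z)$ and $z'$ lies in the orthogonal complement $\C^{n-m,1}$. In a neighborhood of the given vector, $g$ is the product metric on
\begin{equation}\label{product}
\Sigma \times \cdots \times \Sigma \times \C^{n-m,1},
\end{equation}
which has real signature $(2n,2)$, and
\[
q = h(s_1) + \cdots + h(s_m) + \langle z',z' \rangle, \quad \mbox{where } s_j = |z_j|.
\]
At the given vector we have
\begin{equation}\label{sizes}
s_j \leq \epsilon \quad \mbox{and} \quad \langle z',z' \rangle \leq \langle z,z \rangle < -1/2.
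\end{equation}

Let $L = \{ z \in U \mid q(z) = -1 \}$. By (\ref{small}), (\ref{hbounds}), and (\ref{sizes}), the function $q$ is within $1/10$ of $\langle z,z \rangle$, and its derivative along the radial field of $\C^{n,1}$ is
\[
\sum_j s_j h'(s_j) + 2\langle z',z' \rangle < 1/5 - 1 < 0.
\]
So every real ray of negative vectors meets $L$ exactly once, and transversely. We use this to identify $L/S^1$ with $\B^n$, equivariantly with respect to $\Gamma$.

Consider the vector fields
\[
\xi = \tfrac12 \nabla q = (s_1 \partial_r, \ldots, s_m\partial_r, z')
\quad \mbox{and} \quad
\eta = (\partial_\varphi, \ldots, \partial_\varphi, iz').
\]
The first is normal to $L$. The second is the Killing field generating the action of $S^1$, and is tangent to $L$. By (\ref{small}) and (\ref{sizes}),
\[
g(\xi,\xi) = g(\eta,\eta) = \sum_j s_j^2 + \langle z',z' \rangle < 0.
\]
So $g$ is positive definite on the \textbf{horizontal space} $\{\xi,\eta\}^\perp$. It therefore descends to a $\Gamma$--invariant Riemannian metric on the complement of the hyperplanes in $\B^n$.

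\subsection{Charts}

Let $w \in L$ represent a point $p$ of $\B^n$, and suppose that exactly $l$ hyperplanes of $\A$ pass through $p$. In the product (\ref{product}) at $w$, replace the corresponding $l$ factors by $\widetilde\Sigma$. The same formulas define $q$, $\xi$, and $\eta$, and all of these are now smooth near $w$, as is the metric. The local quotient of the level set $q=-1$ by the flow of $\eta$ is a smooth Riemannian manifold. Let $W$ be a small ball in it centered at the image of $w$.

The complex reflections in our $l$ hyperplanes generate a normal subgroup $(\Z/d)^l$ of the stabilizer $\Gamma_p$. The identification (\ref{samequotient}) respects $h$ and $\partial_\varphi$. So it identifies $W/(\Z/k)^l$ with the quotient of a neighborhood of $p$ by $(\Z/d)^l$.

Every element of $\Gamma_p$ has a lift to $\mathrm U(n,1)$ that fixes $w$. This lift permutes the hyperplanes near $w$, as well as those through $p$. It therefore permutes and rotates the coordinates $z_j$ and acts unitarily on $z'$. A rotation of $\Sigma/(\Z/d)$ lifts to a rotation of $\widetilde\Sigma$, and so our element lifts to an isometry of $W$, uniquely up to $(\Z/k)^l$.

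These lifts form a finite group of isometries of $W$, and the quotient is a neighborhood of the image of $p$ in $\B^n/\Gamma$. Changes of coordinates between overlapping charts lift in the same way. We have produced a Riemannian orbifold structure on $\B^n/\Gamma$.

When $l=0$, the chart is the usual one. At a generic point of a hyperplane we have $\Gamma_p = \Z/d$, and the new local group is the rotation group $\Z/k$.

\subsection{Curvature}

We work at a point of one of the charts above. Let $\beta$ be the Hessian of $q/2$. For a vector $X = (X_1,\ldots,X_m,X')$, we have
\[
\beta(X,X) = \sum_j u(s_j)\,|X_j|^2 + \langle X',X' \rangle.
\]

\begin{lemma}\label{positive}
The form $\beta$ is positive definite on the horizontal space.
\end{lemma}
\begin{proof}
Let $X$ be horizontal. The equations $g(X,\xi) = g(X,\eta) = 0$ determine the real and imaginary parts of $\langle X',z' \rangle$. The $j$th components of $\xi$ and $\eta$ are orthogonal of length $s_j \leq \epsilon$, and so
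\[
|\langle X',z' \rangle|^2 \leq \Big( \sum_j s_j |X_j| \Big)^2 \leq n\epsilon^2 \sum_j |X_j|^2.
\]
Let $X''$ be the component of $X'$ in the Hermitian orthogonal complement of $z'$, on which the form is positive definite. By (\ref{sizes}),
\[
\langle X',X' \rangle = |X''|^2 + \frac{|\langle X',z' \rangle|^2}{\langle z',z' \rangle} \geq |X''|^2 - 2n\epsilon^2 \sum_j |X_j|^2.
\]
Since $u \geq c$, we obtain
\[
\beta(X,X) \geq (c - 2n\epsilon^2) \sum_j |X_j|^2 + |X''|^2.
\]
By (\ref{small}), the right side is positive unless $X''$ and all of the $X_j$ vanish. In that case $\langle X',z' \rangle$ vanishes too, and $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raise}]
It remains to show that the sectional curvature is negative. Let $X$ and $Y$ be orthonormal horizontal vectors.

Write $K_0$ for the curvature of the plane they span in the ambient product. This is the sum over $j$ of the curvature of the $j$th surface multiplied by $|X_j \wedge Y_j|^2$, and so $K_0 \leq 0$.

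By the Gauss equation, the curvature of this plane in the level set of $q$ is
\[
K_1 = K_0 + \frac{\beta(X,X)\beta(Y,Y) - \beta(X,Y)^2}{g(\xi,\xi)}.
\]
The numerator is positive by Lemma \ref{positive} and the denominator is negative. So $K_1 < 0$.

Extend $X$ and $Y$ to horizontal fields, and let $V$ be the component of $[X,Y]$ along $\eta$. By O'Neill's formula, the curvature of the corresponding plane in the quotient is
\[
K_2 = K_1 + \tfrac34\, g(V,V).
\]
Both formulas hold for indefinite metrics, see Chapters 4 and 7 of \cite{ONeill}. Since $g(\eta,\eta)<0$, we conclude that $K_2 \leq K_1 < 0$.
\end{proof}

\section{Even powers}\label{evensect}

Let $P' = \{1,\ldots,5\}$ and give $P' \cup \{*\}$ the weights $\frac18(3,3,3,3,3,1)$. Then $\pi_1(Q) = \PM(P')$, and Theorem \ref{dm} provides a cocompact lattice $\Gamma$ in $\PU(3,1)$ with $\B^3/\Gamma = \Qst$. Let $\A$ be the family of hyperplanes lying over the divisors $D_{ij}$ with $i,j \in P'$. It is locally finite and $\Gamma$--invariant, and each member has pointwise stabilizer of order four.

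\begin{lemma}\label{orth}
Any two members of $\A$ are disjoint or orthogonal.
\end{lemma}
\begin{proof}
Let $p$ be a point of $\B^3$. Its image in $\Qst$ partitions the marked points into clusters of coincident points, each of weight less than $1$. A cluster with more than one point has the form
\[
\{i,*\}, \quad \{i,j\}, \quad \mbox{or} \quad \{i,j,*\}.
\]
The stabilizer $\Gamma_p$ is the image of the local fundamental group of $Q$, which is the direct product of the pure braid groups of the clusters.

Suppose that $i$ and $j$ lie in a cluster, and let $t_{ij} \in \Gamma_p$ be the image of a twist about a curve surrounding them in a disk about that cluster. As $D_{ij}$ is smooth, the hyperplanes through $p$ that lie over it form a single $\Gamma_p$--orbit. They are the mirrors of the $\Gamma_p$--conjugates of $t_{ij}$.

If the cluster is $\{i,j\}$, then $t_{ij}$ is central in $\Gamma_p$. If it is $\{i,j,*\}$, then the conjugates of $t_{ij}$ commute with each other by Lemma \ref{dihedral}, since $1$--loops have order $d_{i*}=2$ in $\Gamma$. Elements coming from different clusters commute as well.

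So the members of $\A$ through $p$ are the mirrors of pairwise commuting complex reflections. Given two distinct such mirrors, the normal line at $p$ to the first is an eigenline for the reflection in the second. It is not normal to the second mirror, and so it is tangent to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric} when $N$ is even]
Write $N = 2k$, so that $k \geq 4$. By Lemma \ref{orth} and Theorem \ref{raise}, the space $\Qst$ is a compact orbifold of negative curvature, nonsingular on $Q$, with order $k$ along each $D_{ij}$ and order two along each $D_{i*}$. By Theorem \ref{develop}, it is the quotient of a manifold $X$ by a negatively curved orbifold group $G$.

The preimage of $Q$ in $X$ is connected, since its complement has codimension two, and $G$ acts freely on it. We obtain a surjection $\PM(P') \to G$. Under this map, $1$--loops have order two, and twists about curves surrounding two points of $P'$ have order $k$. Forgetting the point $6$ now gives a surjection
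\[
\PM(P) \to \PM(P') \to G.
\]
It takes every $1$--loop to an element of order at most two. So its restriction to $\pi_1(S^2-P,*)$ factors through $\O$, and we let $\rho$ be the further restriction to $\pi_1(S)$.

As in Section \ref{fivesect}, the image of $\O$ is a nontrivial normal subgroup, and it follows that the image of $\rho$ is infinite and normal. The mapping classes of $S$ that are lifts of elements of $\PM(P)$ form a subgroup of finite index in $\Mod(S)$, and they fix the conjugacy class of $\rho$.

By Lemma \ref{dihedral}, every $2$--loop for $P'$ has order dividing $2k$ in $G$. So does every $1$--loop. When the point $6$ is forgotten, a $2$--loop for $P$ becomes a $1$--loop or a $2$--loop for $P'$. A $3$--loop for $P$ has three points on each side, and so it becomes a $2$--loop for $P'$. By Lemma \ref{types}, we have $\rho(\gamma)^{2k} = 1$ for every simple $\gamma$.
\end{proof}

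\section{Questions}

\subsection{Odd exponents}

Forgetting a branch point sends some simple loops to involutions, and so Section \ref{evensect} produces only even exponents. For the weights of Section \ref{fivesect}, three branch points may collide. The mirrors of order five are then not orthogonal, and Theorem \ref{raise} does not apply.

\begin{question}
If $S$ has genus two, does $B(S,N)$ have a non-elementary hyperbolic quotient for every $N \geq 5$?
\end{question}

\subsection{Higher genus}

When $N=5$, we may compose $\rho$ with the quotient of $G$ given by Theorem \ref{ol}. The result is a surjection of $\pi_1(S)$ onto a non-elementary hyperbolic group on which every orientation preserving automorphism of $\pi_1(S)$ induces an inner automorphism. Our argument depends on the fact that every mapping class in genus two descends to the sphere, which is false in higher genus.

\begin{question}
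Is there such a surjection for a closed surface of genus at least three?
\end{question}

\end{document}
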